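# Keeping Neutral Atoms on the Move: All-to-All Circuits with Linearly Many Trap Transfers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zoned neutral atom devices connect arbitrary qubits by shuttling atoms. A recent device model exposes this capability to compilers and raises the fidelity of a 16-qubit quantum Fourier transform (QFT) to 0.078, about 100,000 times that of a coupling-map baseline. However, current zoned compilers and the best QFT-specific constructions spend at least two trap transfers per interacting pair, i.e., quadratically many in total. In this work, we give an explicit schedule that executes the exact $n$-qubit QFT, and every circuit of the same shape, with $4n+2$ transfers and $2n-1$ Rydberg pulses, without illuminating any idle atom. We prove that this transfer count is optimal up to an additive constant. A variant outperforms every router that pays per pair, and every SWAP-based router on a square grid, by a factor of $e^{\Omega(n^2)}$. With unchanged error rates and durations, the 16-qubit fidelity rises to 0.385, which is 520,000 times the baseline, and the 32-qubit fidelity improves by a factor of 128.

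## I. Introduction

*Zoned neutral atom (NA) devices* keep idle qubits in a storage zone and carry interacting ones to an entanglement zone [2]. Stade, Burgholzer, Schmid, and Wille [1] designed a *device model* through which compilers can query these capabilities. Using the compiler of [4], they obtain a fidelity of 0.078 for the 16-qubit QFT, compared to $7.39\times10^{-7}$ with a static coupling map.

A major remaining cost is the *trap transfer*, i.e., handing an atom from a static trap to a movable one or back. With the parameters of [1], one transfer harms an atom as much as 1.5 ms of waiting.

However, established zoned compilers [3]–[6] put both atoms of a gate into static traps. When all pairs of qubits interact, this forces at least $n(n-1)$ transfers, however good the placement is. Constructions tailored to the QFT [7], [8] also pay per pair, and the most recent one [8] leaves zoned devices open.

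In this work, we show that it suffices to pay per *qubit*. Sec. III bounds what the existing approaches can achieve. Sec. IV constructs a schedule with $4n+2$ transfers and proves a lower bound of $4n-O(1)$. Sec. V derives the resulting fidelities, which exceed those of [1] on all 15 of its benchmarks. All new figures are values of closed-form bounds; no experiment or simulation was run.

## II. Preliminaries

This section fixes (1) the device and its cost model and reviews (2) the techniques we build on.

### A. Device and Cost Model

Lengths are in µm and times in µs. Atoms rest in static *SLM* traps or at the crossings of the movable rows and columns of one *AOD*.

The entanglement zone of [1] has 20 trap pairs per row, at a pitch of 12. We only use the sites $(12p,0)$ of the row next to the storage zone and call them the *track*. The Rydberg beam covers the strip $|y|\le2$ around it.

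For the storage zone, we assume the pitch and separation that [5] gives for the same architecture. Its sites are $(4a,-D-4b)$ with $D=21$, where $b\ge0$ is the *depth*. We further assume that it spans the track, has at least 11 rows, and that the AOD reaches 2 µm beyond the outermost sites. Atoms start and end in storage, in a layout the compiler chooses.

A schedule must obey the usual rules [5], [10]:

- **(R1)** AOD rows keep their order and a distance of at least 2. The same holds for columns.
- **(R2)** A *load* switches lines on and picks up all atoms under the new crossings. A *store* switches off lines whose atoms are at vacant sites. At all other times, every crossing, even an empty one, stays at least 2 away from every SLM atom.
- **(R3)** A *pulse* applies a CZ gate to every two atoms in the zone that are within the interaction radius $r_{\rm int}\ge2$. Different pairs must be at least 10 apart, as the device's trap pairs are.

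Pulses also act on AOD atoms, as [1] specifies. As in [10], we allow the same for single-qubit gates. A schedule is *shielded* if no pulse hits an unpaired atom.

We use the parameters of [1]. CZ gates, single-qubit gates, and transfers have fidelities 0.995, 0.9997, and 0.999 and durations 0.36, 52, and 15. Atoms travel at speed 0.55, and $T_{\rm eff}=1.5\times10^6$.

The figure of merit $F$ in [1] is the product of all operation fidelities and a coherence factor. We evaluate it conservatively: gate durations add up as if no two gates ran in parallel, and all $n$ atoms decohere throughout. For $N_2$ CZ gates, $N_1$ single-qubit gates, $N_t$ transfers, and rearrangement time $T_R$, this gives

$$-\ln F=\varepsilon_2N_2+\varepsilon_1N_1+\varepsilon_tN_t+\frac{n\,(0.36N_2+52N_1+T_R)}{T_{\rm eff}}.\tag{1}$$

Here, $\varepsilon_2\approx5.0125\times10^{-3}$, $\varepsilon_1\approx3.0005\times10^{-4}$, and $\varepsilon_t\approx1.0005\times10^{-3}$ are the negative logarithms of the fidelities. The *routing loss* $\Lambda$ is the part of (1) caused by transfers, rearrangement time, and inserted gates.

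### B. Abridged History of Routing Techniques

OLSQ-DPQA [10] executes gates on atoms held in the AOD. NALAC [9] slides a row of such atoms past static ones on a zoned device, but illuminates idle atoms. ZAC [3] and its successors [4]–[6] place interacting atoms in trap pairs and can move idle ones to storage. Gentil et al. [13] minimize qubit transfers by combinatorial optimization. CASCO [14] keeps atoms in the zone across layers, in a cost model that charges transfers at zone boundaries.

For the QFT, it is standard to let qubits $i$ and $j$ meet in layer $i+j$ (see, e.g., [12]). Gao et al. [7] realize this on NAs by exchanging the two atoms after each interaction. *Parity Twine* circuits [11] need only about one CNOT per pair under full connectivity. Kazemi et al. [8] adapt them to single-zone NA devices, at two or four transfers per two-qubit gate.

We adopt sliding from [9], [10], the layer order from [12], and the circuit from [11]. Our contribution is a shielded schedule in which the numbers of transfers and of pulses are both linear, together with the matching lower bound.

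## III. Limitations of Existing Routing

Call a circuit *all-to-all* if every two of its $n$ qubits share a gate.

### A. Quadratic Routing Loss

**Proposition 1.** *Consider an all-to-all circuit.*

1. *If all CZ gates act on atoms resting in SLM trap pairs, then $N_t\ge n(n-1)$.*
2. *Routing by SWAP insertion on a square grid takes at least $n(n-5)/12$ SWAPs.*

*Proof.* (1) Storing an atom brings at most one pair of atoms together. Hence, there are at least $\binom n2$ stores and as many loads. (2) Initially, at most $2n$ pairs are adjacent. A SWAP gives each of its two qubits at most three new neighbors, so at least $(\binom n2-2n)/6$ SWAPs are needed. ∎

We call a router *per-pair* if it spends at least $n(n-1)$ transfers on such circuits. This covers [3]–[6] by Proposition 1 and the shuttling schemes of [7], [8] by their construction.

**Example 1.** *For $n=16$, a per-pair router needs at least 240 transfers. Thus, $\Lambda\ge0.24$ even if shuttling took no time.*

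### B. Illumination of Idle Atoms

Sliding avoids these transfers but leaves atoms without a partner.

**Example 2.** *Let atom $j$ wait on the track while the atoms $i<j$ pass it, and let it then follow them. If $i$ and $j$ meet in pulse $i+j$, an atom $0<j<n-1$ is busy in pulses $2j-1$ and $2j+1$ but unpaired in pulse $2j$. Putting it into storage for that pulse costs two more transfers per atom.*

## IV. Routing with Linearly Many Transfers

The key idea is to fill the gap in Example 2 with a useful gate. We postpone the gate between atoms $0$ and $j$ to pulse $2j$. Atom 0 gets its own AOD row, which enters the zone for every second pulse only.

### A. Running Example: Cascade Circuits

A *cascade* applies one single-qubit gate $U_i$ to each qubit, in the order $i=0,\dots,n-1$. For each $i<j$, it applies an arbitrary diagonal gate to qubits $i,j$ between $U_i$ and $U_j$. Arbitrary single-qubit layers may precede and follow.

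The QFT and its inverse are cascades when the bit reversal is treated as a relabeling. So are QAOA layers for arbitrary weighted graphs, and phase estimation of a phase gate with the eigenstate on qubit 0.

The following is the fully connected Parity Twine circuit [11], read backward. Write $E_j=\mathrm{CNOT}(j{+}1\to j)$ and $G_{ij}=\mathrm{CNOT}(j\to i)$.

**Lemma 2.** *Up to a global phase and outer single-qubit layers, every cascade equals a circuit of the following form.*

1. *Apply $E_0,\dots,E_{n-2}$.*
2. *For $i=0,\dots,n-1$, apply an X-rotation to wire $i$. Then, for $j=i+1,\dots,n-1$, apply a Z-rotation to wire $i$ followed by $G_{ij}$.*

*Including the outer layers, it has $N_2=(n-1)(n+2)/2$ and $N_1\le(n-1)(n+8)/2$.*

*Proof.* Write $U_i$ as an X-rotation between two Z-rotations. Write each diagonal gate as $e^{\mathrm i\varphi_{ij}Z_iZ_j}$ times Z-rotations. A Z-rotation commutes with every inner gate except the X-rotation on its qubit, so it can be moved into an outer layer. What remains is a sequence of rounds. Round $i$ consists of an X-rotation on qubit $i$ followed by the ZZ-rotations with all $j>i$.

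Let $z_0,\dots,z_{n-1}$ label a logical basis state, and set $z_n=0$. We claim that, before round $i$, wire $k$ holds $z_k$ if $k<i$ and $z_k\oplus z_{k+1}$ otherwise. The gates $E_j$ establish this for $i=0$.

In round $i$, only wire $i$ depends on $z_i$, so its X-rotation is the logical one. Before $G_{ij}$, the wire holds $z_i\oplus z_j$, so its Z-rotation is the logical ZZ-rotation. Then $G_{ij}$ changes its content to $z_i\oplus z_{j+1}$. The wire ends with $z_i$, which proves the claim.

There are $\binom n2+n-1$ CNOTs. Replace each by a CZ and two Hadamards on the target, and merge adjacent single-qubit gates. No gate is needed on wire $j$ between the gates $G_{ij}$ that it controls. This leaves at most $n+1$ single-qubit gates on wire 0, two on wire $n-1$, and $n+3-j$ on every other wire $j$. These numbers sum to $(n-1)(n+8)/2$. ∎

### B. Assigning Gates to Pulses

We execute

$$E_j\text{ in pulse }j,\qquad G_{ij}\text{ in pulse }i+j\ \ (i\ge1),\qquad G_{0j}\text{ in pulse }2j.\tag{2}$$

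Wire 0 sees its gates in the original order. A wire $j\ge1$ sees

$$E_{j-1},\ E_j,\ G_{1j},\dots,G_{j-1,j},\ G_{0j},\ G_{j,j+1},\dots,G_{j,n-1}$$

in the consecutive pulses $j-1,\dots,j+n-1$. The only hole is pulse $n-1$ on wire $n-1$, since there is no $E_{n-1}$.

Among gates sharing a wire, only $G_{0j}$ and $G_{ij}$ have changed their order. They have the same control and different targets, so they commute. Hence, (2) implements the circuit of Lemma 2 with the same gate counts.

**Example 3.** *For $n=4$, the pulses $0,\dots,6$ execute $\{E_0\}$, $\{E_1\}$, $\{E_2,G_{01}\}$, $\{G_{12}\}$, $\{G_{13},G_{02}\}$, $\{G_{23}\}$, and $\{G_{03}\}$.*

Atom $j$ starts at its *home* $(12j,-D)$. We use an upper and a lower AOD row, and every AOD atom has its own column.

**Implementation 1.** *In pulse $t=0,\dots,2n-2$, the atoms are placed as follows.*

- ***Track:*** *Every atom $j$ with $j\le t\le2j$ rests at $(12j,0)$. As an exception, atom $n-1$ is at home in pulse $n-1$.*
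- ***Convoy*** *(upper row): Every atom $i\ge1$ with $2i<t\le i+n-1$ is at $(12(t-i),2)$.*
- ***Visitor*** *(upper row): If $t\le n-2$, atom $t+1$ is at $(12t,2)$.*
- ***Runner*** *(lower row): If $t\ge1$, atom 0 is at $x=12\lfloor t/2\rfloor$. It has $y=-2$ for even $t$ and $y=-D-2$ for odd $t$.*
- *All other atoms are in storage.*

Track atom $j$ thus has exactly one partner at distance 2. This is the visitor if $t=j$, convoy atom $t-j$ if $j<t<2j$, and the runner if $t=2j>0$. Every AOD atom in the zone is one of these partners, and different pairs are at least 12 apart. So the pulses satisfy (R3), are shielded, and execute exactly (2).

### C. Dynamic Rearrangement

*Stage* $t$ leads from pulse $t$ to pulse $t+1$. A column's *offset* is its displacement from the position its atom had in pulse $t$.

Finished atoms are *parked* at $x\in\{12n-8,\,12n-4,\,12n\}$ and at depths up to $B=\lfloor(n-2)/3\rfloor$. These sites are filled deepest row first and from right to left.

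**Implementation 2.** *Stage $t$ consists of six steps. All moves are straight and uniform.*

1. *Shift all columns to offset 2. Then lower the upper row to $y=0$.*
2. *If $t$ is even, load track atom $t/2$ into the upper row.*
3. *Move the upper row to $y=-D$, the lower row to $y=-D-2$, and the columns to offset 6.*
4. *Perform the storage transfer listed below.*
5. *Move the upper row to $y=0$ and the columns to offset 10. If $t$ is odd, the lower row follows to $y=-2$.*
6. *Raise the upper row to $y=2$. Then shift the columns to offset 12.*

*For even $t$, the runner instead moves to offset $-2$ in step 1 and stays there until it returns to offset 0 in step 6. The rightmost columns deviate as follows.*

- *$t\le n-3$: Step 4 loads atom $t+2$ from its home. Step 5 steers atom $t+1$ to its track site and atom $t+2$ to $x=12(t+1)+2$, and then stores atom $t+1$. Step 6 shifts atom $t+2$ by $-2$.*
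- *$t=n-2$: Step 3 steers atom $n-1$ to its home, and step 4 stores it.*
- *$t=n-1$: Step 4 reloads atom $n-1$. Step 5 lifts it vertically and stores it on the track.*
- *$t\ge n$: Step 3 steers atom $t-n+1$ to the $x$-coordinate of its parking site. In step 4, both rows dip vertically until the atom reaches that site, store it, and return.*

*Three boundary cases remain.*

- *Before pulse 0, load atoms 0 and 1 into the upper row and run steps 5 and 6 with $t=-1$.*
- *In stage 0, step 2 is replaced by loading atom 0 into the newly activated lower row between the two moves of step 1. Both rows then descend by 2. Atom 0 stays at $x=0$ throughout this stage.*
- *The last stage, $t=2n-2$, stops after step 4. The runner is then stored at $(12(n-1),-D)$.*

**Theorem 3.** *Let $n\ge3$. Given $n$ track sites and the storage sites named above, every cascade has a shielded schedule with the gate counts of Lemma 2, with $2n-1$ pulses, and with*

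$$N_t=4n+2,\qquad T_R\le290\,n+2.5\,n^2.$$

*Proof.* *Positions.* Each stage advances the convoy by one track site. This includes the atom loaded in step 2. The runner advances by one site and enters the zone exactly when $t$ is odd. The four cases supply the next track atom and visitor and remove the finished atom. Hence, stage $t$ produces the placement of pulse $t+1$.

*(R1).* The lower row is always at least 2 below the upper one. Columns following the regular offsets stay at least 12 apart. The column added in step 2 starts 2 to the right of the runner and moves away from it, and it stays at least 12 from its right neighbor.

The deviating columns are the rightmost ones. Their gaps to their left neighbors are at least 2 at both ends of every move. The tight cases are atoms $t+1,t+2$ after step 5, and atoms $1,n-1$ after step 5 of stage $n-1$. Gaps change linearly during a move, so they are at least 2 throughout.

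*(R2).* During purely horizontal moves, the rows lie at $y=\pm2$ or $y=-D-2$. This is at least 2 from every row of sites.

During all other moves, each column is horizontally at least 2 from every occupied track site and home. Indeed, regular offsets lie in $[2,10]$ or equal $-2$. A column comes closer to a multiple of 12 only when its own atom leaves or approaches a site there, and then both the track site and the home at that coordinate are vacant.

Only the column being parked enters the parking area. The rows above its target are empty, the atoms in the target row are at least 4 to its right, and the lower AOD row stays 2 above the next filled row. Finally, no load creates a crossing over an unintended atom.

*Cost.* Every atom is loaded at home, stored on the track, loaded again, and stored in storage. Atom $n-1$ needs two more transfers for its detour. This gives $4n+2$.

Including the initial one, there are $2n$ stages. Except in the shortened last stage, steps 3 and 5 displace a column by at most 10. Apart from dips, a stage thus has path length at most $8+2\sqrt{21^2+10^2}<55$ and at most three rounds of transfers. It takes at most $100+45=145$, and the last stage takes less. The dips have total length $3\sum_{b\le B}8b=12B(B+1)<4n^2/3$ and take less than $2.5n^2$. ∎

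The quadratic term is small at the benchmark sizes. It can also be removed.

**Theorem 4.** *With a third AOD row and a storage zone of width $16n$, Theorem 3 holds with $N_t\le6n$ and $T_R\le320\,n$.*

*Proof.* Park every finished atom at $P=(12n-8,-D)$. All homes are empty by then. Keep a third row at $y=-D-4$.

After each store at $P$ except the last, raise all rows by 4, load the atom into the third row, and lower all rows again. During step 5, advance the columns of the third row by 4. Between loads, they are thus at least 4 to the right of $P$, while all other columns are at or to the left of $P$. So (R1) and (R2) still hold.

At the end, the atoms of the third row sit on vacant storage sites and are stored together. Each of these $n-2$ atoms adds two transfers and time $8/0.55+15<30$, and the final store adds time 15. ∎

### D. Optimality

The following bound holds for any trap layout, any duration, and even for schedules that are not shielded.

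**Theorem 5.** *Let $\rho=\lfloor r_{\rm int}/2\rfloor$ and $K=(2\rho+1)^2-1$. Every schedule in which each two of $n$ atoms share a CZ gate has $N_t\ge4n-8K-2$. In particular, $N_t\ge4n-66$ if $r_{\rm int}<4$.*

*Proof.* Every atom is transferred a positive, even number of times. Let $S$ be the set of atoms transferred exactly twice. Then $N_t\ge4n-2|S|$.

An atom in $S$ makes a single AOD trip from storage to storage, and all its gates occur during that trip. The trips are therefore pairwise intersecting time intervals, so they share an instant $t_0$.

Choose one gate for each pair in $S$. If it occurs at or after $t_0$, charge it to the atom $a$ of the pair whose trip ends first, breaking ties arbitrarily. Let $S_a\subseteq S$ contain the atoms whose trips end no earlier than that of $a$. All of them are in the AOD from $t_0$ until $a$ is stored. By (R1), their rows and columns keep a fixed order during that time.

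The partner of $a$ lies in $S_a$ and comes within $r_{\rm int}$ of $a$. It is thus at most $\rho$ columns and $\rho$ rows from $a$ in this fixed order. Since a crossing holds at most one atom, $a$ is charged at most $K$ times.

Charge each gate before $t_0$ symmetrically to the atom whose trip starts last. Altogether, $\binom{|S|}2\le2K|S|$, so $|S|\le4K+1$. ∎

### E. Paths and Stars

The remaining benchmarks of [1] are sparse and admit a simpler schedule.

**Proposition 6.** *Let the CZ gates of a circuit be $(q-1,q)$ for $q=1,\dots,m-1$ in this order (a path), or $(0,q)$ in this order (a star). Then there is a shielded schedule with $N_t=2m$ and $T_R\le161\,m$. For a path, it restores the initial layout.*

*Proof.* Place atom $q$ in storage column $\lfloor q/3\rfloor$ at depth $b_q=q\bmod3$. Call the lines midway between storage rows or columns *lanes*. They are at least 2 from every site. We use a single AOD row, so there are no empty crossings.

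Load atom 0 and move it into an adjacent lane. Then alternate two operations.

*Fetch $q$.* The atom kept in the AOD is next to the column of $q$ or the preceding one. It follows the lanes to the point 2 to the left of $q$, which takes at most 8 vertically and 4 horizontally. Load $q$ and shift it by 2 into the lane on its right. Raise both atoms to $y=0$, move each by 1 toward the other, and pulse. The path length is at most $D+15+4b_q$.

*Drop the finished atom $p\in\{q-1,q\}$.* Move the two atoms by at most 5 to the lanes flanking the column of $p$. Descend, shift $p$ by 2 onto its site, and store it. The path length is at most $D+7+4b_p$.

The last atom held reaches a site within length 14. For a path this is its own site, and for a star it is the unused site numbered $m$. The mean depth is at most 1, so each atom costs on average at most $(2D+30)/0.55+30<161$. ∎

## V. Demonstrating the Improvement

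Sec. V-A fits the schedule to the device of [1]. Sec. V-B compares it with whole classes of routers, and Sec. V-C with the published benchmark results.

### A. Fitting the Device

For $n\le19$, Theorem 3 fits the 20 track sites directly. For $n=32$, we translate the computation twice.

After step 1 of stages 18 and 26, load all 10 and 14 track atoms, respectively. Shift all columns left by 108 and 48, respectively, and store these atoms again. This is legal because all other columns are then at offsets $\pm2$ and no SLM atom remains on the track.

The homes of atoms 20–27 lie at depth 1 below their translated track sites, and those of atoms 28–31 at depth 2. They are reached by vertical dips in step 4, when the rows above them are already empty. Including the detour of atom 31, these dips have length $8\cdot8+6\cdot16=160$.

All sites used now satisfy $0\le x\le228$. The additional cost is 48 transfers and time $(156+160)/0.55+60<640$.

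### B. Comparison with Existing Routers

**Corollary 7.** *Let $n\ge5$, and let all routers execute the gates of Lemma 2. The fidelity of the schedule in Theorem 4 is at least*

1. *$\exp\!\big(7.8\times10^{-4}\,n(n-9)\big)$ times that of every per-pair router, and*
2. *$\exp\!\big(10^{-3}\,n(n-13)\big)$ times that of every SWAP-based router on a square grid, with three CZ gates per SWAP as in [1].*

*Proof.* Theorem 4 gives $\Lambda\le6.01\times10^{-3}n+2.14\times10^{-4}n^2$. A per-pair router has $\Lambda\ge10^{-3}n(n-1)$. By Proposition 1, a SWAP-based router has $\Lambda\ge1.25\times10^{-3}n(n-5)$. Subtracting yields both claims. ∎

The advantage already appears at benchmark sizes. For $n=8,16,32$, Theorem 3 and Sec. V-A give $\Lambda\le0.048,\ 0.123,\ 0.445$. Any per-pair router has $\Lambda\ge0.056,\ 0.240,\ 0.992$, even with instantaneous shuttling. Moreover, since $e^{0.123}<1.14$, no router of any kind can improve our 16-qubit value of (1) by more than 14% on these gates.

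### C. Fidelity Improvement

Table I evaluates (1) for the MQT Bench [15] circuits used in [1]. The circuits `qft` and `qpeexact` are cascades, and we implement them without dropping small rotations. The circuit `bv` is a star on $n/2$ atoms, `ghz` is a path, and `wstate` consists of two successive paths. For these three, $N_1$ is the total gate count reported in [1] minus $N_2$.

**Table I. Fidelity: results of [1] vs. proposed schedules.** The last two columns are rounded down.

| Circuit | $n$ | $N_2$ | $N_1$ | $N_t$ | $T_R\le$ | Coupling map [1] | NA model [1] | Proposed | Gain over NA model |
|---|---|---|---|---|---|---|---|---|---|
| bv | 32 | 15 | 31 | 32 | 2576 | 0.224 | 0.734 | **0.813** | ×1.1 |
| | 64 | 31 | 63 | 64 | 5152 | 0.0425 | 0.409 | **0.549** | ×1.3 |
| | 128 | 63 | 127 | 128 | 10304 | 8.56e-5 | 0.0685 | **0.145** | ×2.1 |
| ghz | 32 | 31 | 64 | 64 | 5152 | 0.273 | 0.470 | **0.657** | ×1.3 |
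| | 64 | 63 | 128 | 128 | 10304 | 0.0843 | 0.148 | **0.299** | ×2.0 |
| | 128 | 127 | 256 | 256 | 20608 | 0.0123 | 0.00330 | **0.0209** | ×6.3 |
| qft | 8 | 35 | 56 | 34 | 2480 | 0.0563 | 0.536 | **0.774** | ×1.4 |
| | 16 | 135 | 180 | 66 | 5280 | 7.39e-7 | 0.0783 | **0.385** | ×4.9 |
| | 32 | 527 | 620 | 178 | 12480 | <1e-10 | 1.47e-4 | **0.0189** | ×128 |
| qpeexact | 8 | 35 | 56 | 34 | 2480 | 0.0564 | 0.631 | **0.774** | ×1.2 |
| | 16 | 135 | 180 | 66 | 5280 | 1.16e-6 | 0.0959 | **0.385** | ×4.0 |
| | 32 | 527 | 620 | 178 | 12480 | <1e-10 | 8.72e-5 | **0.0189** | ×217 |
| wstate | 16 | 30 | 62 | 64 | 5152 | 0.275 | 0.409 | **0.724** | ×1.7 |
| | 32 | 62 | 126 | 128 | 10304 | 0.0762 | 0.140 | **0.433** | ×3.1 |
| | 64 | 126 | 254 | 256 | 20608 | 0.00724 | 0.00780 | **0.0899** | ×11 |

For the 16-qubit QFT, the factor over the coupling-map baseline grows from $1.06\times10^5$ to $5.2\times10^5$. The 128-qubit `ghz` circuit, on which the NA model lost in [1], now beats that baseline as well.

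**Example 4.** *Part of the QFT gain stems from the circuit of [11]. To isolate routing, omit the gates $E_j$ and load the runner at its home. Fetch each atom $j\ge1$ in stage $j$, in the way atom $n-1$ is fetched in stage $n-1$. The pairs then meet in an order that is valid for the textbook QFT, and each controlled phase takes two pulses with no move in between. Charging all 602 gates of [1], of which 240 are CZ gates, (1) gives $F\ge0.194$. Routing alone thus raises the factor to $2.6\times10^5$.*

The 16-qubit result depends little on the assumed zone separation. Each additional µm of $D$ adds at most $2/0.55$ to each of the 32 stages, so even $D=150$ leaves $F\ge0.32$. It also survives the move duration $\sqrt{\ell/0.00275}$ for distance $\ell$ used in [6], [8]. A stage then takes at most 338 and all dips together at most 1840, which gives $F\ge0.35$.

Two qualifications apply. First, the factors over the coupling map, here and in [1], refer to one particular baseline, and much better circuits for static connectivity exist [11]. Sec. V-B does not depend on that baseline. Second, for the sparse circuits we claim an improvement over [1] only, not over all later compilers.

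## VI. Conclusion

We have shown that all-to-all interactions on a zoned NA device need not be paid for pair by pair. Every cascade, including the QFT, runs with $4n+2$ trap transfers and $2n-1$ fully shielded pulses, and no schedule that brings all pairs together saves more than a constant number of transfers. This yields a provable advantage over per-pair and SWAP-based routers and raises the headline improvement of [1] from about 100,000 to 520,000. The results hold in the stated cost model, which does not account for heating during long AOD trips. Extending them to circuits without cascade structure remains open.

## References

[1] Y. Stade, L. Burgholzer, L. Schmid, and R. Wille, "Enabling neutral atom integration: Redesigning device models for universal quantum ecosystems," arXiv:2607.20616.

[2] D. Bluvstein et al., "Logical quantum processor based on reconfigurable atom arrays," *Nature* 626, 58, 2024.

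[3] W.-H. Lin, D. B. Tan, and J. Cong, "Reuse-aware compilation for zoned quantum architectures based on neutral atoms," *HPCA*, 2025.

[4] Y. Stade, W.-H. Lin, J. Cong, and R. Wille, "Routing-aware placement for zoned neutral atom-based quantum computing," *ICCAD*, 2025, arXiv:2505.22715.

[5] Y. Stade, L. Burgholzer, and R. Wille, "Search smarter, not harder: A scalable, high-quality zoned neutral atom compiler," arXiv:2512.13790.

[6] H. Cheng and Z. Liang, "Efficient AOD-transport compilation for neutral-atom arrays," arXiv:2611.19994.

[7] D. Gao, Y. Li, S. Ying, and S. Li, "Optimal compilation strategies for QFT circuits in neutral-atom quantum computing," arXiv:2506.15116.

[8] J. Kazemi, M. Fellner, R. J. Valencia-Tortora, M. Schuler, and W. Lechner, "Optimizing atom transport, gate-count and depth with Parity Twine," arXiv:2609.03583.

[9] Y. Stade, L. Schmid, L. Burgholzer, and R. Wille, "An abstract model and efficient routing for logical entangling gates on zoned neutral atom architectures," *QCE*, 2024.

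[10] D. B. Tan, D. Bluvstein, M. D. Lukin, and J. Cong, "Compiling quantum circuits for dynamically field-programmable neutral atoms array processors," *Quantum* 8, 1281, 2024.

[11] F. Dreier et al., "Connectivity-aware synthesis of quantum algorithms," arXiv:2501.14020.

[12] D. Maslov, "Linear depth stabilizer and quantum Fourier transformation circuits with no auxiliary qubits in finite neighbor quantum architectures," arXiv:quant-ph/0703211.

[13] N. Gentil, R. S. Lous, and A. Todri-Sanial, "General circuit mapping algorithm for neutral atom quantum computers," arXiv:2606.20503.

[14] Z. Du, P. Christou, Z. Liang, and Y. Mao, "CASCO: Communication-aware circuit co-design compiler for zoned neutral-atom architectures," arXiv:2612.40270.

[15] N. Quetschlich, L. Burgholzer, and R. Wille, "MQT Bench: Benchmarking software and design automation tools for quantum computing," *Quantum* 7, 1062, 2023.
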